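\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Prob}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\ave}{\operatorname{ave}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Large-Scale Multi-Stream Quickest Change Detection with Limited Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monitoring scheme observes $K$ independent normal data streams and can carry only $S$ nats of information from one time step to the next, with $S$ much smaller than $K$. At an unknown time, the means of at least $r$ unknown streams shift by at least $\omega$. We determine, as $K\to\infty$, the smallest worst-case detection delay among all such schemes with a given average run length to false alarm. Its order is found for every $r$. When the memory is large compared with what is needed to name $r$ streams, its exact constant is found outside one transition window. The delay is then the same as if each affected stream revealed itself after an exponential time with an explicit rate $\lambda$. It is attained by a CUSUM scheme whose post-change estimate comes from hard thresholding at a level close to $\sqrt{2\log(K/S)}$. If the limit applies only to the information recorded per time step, the same formulas hold with $\lambda$ increased by an explicit constant factor.
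\end{abstract}

\section{Introduction}

Monitoring systems in public health, manufacturing and computer networks follow very many data streams, of which an event may disturb only an unknown few. The aim of quickest change detection is to signal the event as early as possible while keeping the average run length (ARL) to false alarm above a given level $A$. For one stream the theory is classical, see Page \cite{page}, Lorden \cite{lorden}, Pollak \cite{pollak} and Lai \cite{lai}. For a large number $K$ of streams, efficient schemes were developed by Mei \cite{mei}, Xie and Siegmund \cite{xs}, Wang and Mei \cite{wm}, Chen, Wang and Samworth \cite{cws}, and Halme, Veeravalli and Koivunen \cite{hvk}; see \cite{hk} for a review. Wang and Mei showed that shrinking or thresholding the estimated post-change mean removes much of the cost of dimension, and they asked what happens when $K\to\infty$. Chan \cite{chan} studied that limit for sparse changes and showed that, over a wide range of parameters, the optimal delay is of order $\log K$.

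All of these schemes store at least one statistic per stream. Even a sparse post-change estimate is computed from $K$ running means. Storage is a recognized obstacle in large-scale monitoring \cite{lzm,wx}, and it has motivated schemes with few registers \cite{lp08}, recursive local statistics \cite{lzm} and linear sketches \cite{cao}. These works analyze particular schemes. They leave open how quickly \emph{any} scheme with a given memory can detect a change in many streams.

This paper answers that question for normal streams in which at least $r$ means shift by at least $\omega$. Let the memory be $S$ nats, and put
\begin{equation}\label{lambda}
m=\frac{S}{\log(K/S)},\qquad
\lambda=\frac{\kappa m}{2K}\exp\Big(\omega\sqrt{2\log(K/S)}-\frac{\omega^2}{2}\Big),
\end{equation}
where $\kappa=\kappa(\omega)\in(0,1)$ is the constant in (\ref{kappa}) below. Under the growth conditions (\ref{cond}), we prove that the optimal delay is of order
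\begin{equation}\label{Delta}
\Delta=\min\Big\{\frac{K\log A}{r^2},\ \Delta_0\Big\},\qquad
\Delta_0=\frac1{r\lambda}+\sqrt{\frac{\log A}{r\lambda}}+\frac{\log A}{\min(r,m)}.
\end{equation}
For $r=o(m)$ we also obtain the exact constant, unless $r\ge2$ and $r\lambda\log A$ is of order one. The middle term of $\Delta_0$ describes a regime in which the delay grows like $\sqrt{\log A}$, because the scheme keeps finding affected streams while it collects evidence. The optimal scheme is of the kind advocated by Wang and Mei: a hard-thresholding estimate is plugged into a likelihood ratio. Its threshold is set by the memory budget.

The closest earlier lower bound is due to Shamir \cite{shamir}. He showed that identifying one biased coordinate among $K$ binary coordinates takes at least of order $K/S$ samples when the bias is fixed, and that scanning the coordinates in groups is optimal up to logarithms. Braverman et al.\ \cite{bgmnw} gave communication lower bounds for estimating sparse normal means. Garg et al.\ \cite{garg} gave memory--sample lower bounds for detecting planted structures, including sparse normal means; see also the survey \cite{bos}. These are fixed-sample results and, as far as we know, give neither the dependence on $A$ nor exact constants. For normal data, scanning is not optimal up to logarithms: when $S\le K^{1-\epsilon}$, the search time $1/\lambda$ is smaller than $K/S$ by more than any power of $\log K$.

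Several ingredients are borrowed. Step 1 in the proof of Lemma \ref{block} adapts Shamir's argument. Non-anticipating estimates are used as in Lorden and Pollak \cite{lp05}. Dropping a stream when its log-likelihood ratio turns negative is the rule of quickest search \cite{lpxg,xmm}, and following a short list of candidates resembles ``sample and hold'' in network measurement \cite{ev}. The main new step is a converse showing that no other encoding of the past does better than such a list.

Section 2 states the problem and recalls some facts about random walks. Section 3 defines the schemes, Section 4 gives the main results, and Section 5 discusses what remains open. The delay bounds are proved in the Appendix.

\section{Problem formulation and background}

\subsection{Problem formulation}

The observations $X_{k,n}$, $1\le k\le K$, $n\ge1$, are independent. Their law is $N(0,1)$ for $n<\nu$ and $N(\mu_k,1)$ for $n\ge\nu$. Write $X_n=(X_{1,n},\ldots,X_{K,n})$. Following \cite{wm}, we fix $\omega>0$ and suppose that each local change is either absent or of size at least $\omega$:
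\[
\Omega_r=\{\mu\in\mathbb R^K:\ \mu_k=0\text{ or }|\mu_k|\ge\omega\text{ for every }k,\ \text{ and }\ \#\{k:\mu_k\ne0\}\ge r\}.
\]

A scheme has \emph{memory $S$} if it updates a state
\[
M_n=F_n(M_{n-1},X_n,U_n)
\]
that takes at most $e^S$ values, and stops at the first time $T$ at which $M_n$ equals an absorbing alarm state. The $U_n$ are independent randomizations. The maps $F_n$ are arbitrary measurable functions, so the scheme has a free clock, sees the whole current vector, and has unlimited computing power. A scheme has \emph{bandwidth $S$} if, more generally, $F_n$ may depend on all of $M_1,\ldots,M_{n-1}$. This is Shamir's protocol model \cite{shamir}. It includes networks in which sensors without local memory send $S$ nats in total per step to a fusion center with unlimited storage and feedback.

Let $\E_{\mu,\nu}$ and $\E_\infty$ denote expectation with and without a change, and let $\mathcal F_n$ be generated by the data and randomizations up to time $n$. Lorden's detection delay and its minimax value are
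\[
D_\mu(T)=\sup_{\nu\ge1}\operatorname*{ess\,sup}\E_{\mu,\nu}\big[(T-\nu+1)^+\mid\mathcal F_{\nu-1}\big],
\qquad D^*=\inf_T\sup_{\mu\in\Omega_r}D_\mu(T),
\]
where the infimum is over schemes with memory $S$ and $\E_\infty T\ge A$. Our lower bounds are proved for the smaller delay $\sup_\nu\E_{\mu,\nu}(T-\nu+1\mid T\ge\nu)$, so all results also hold under Pollak's criterion.

Throughout,
\[
I=\omega^2/2,\qquad L=\log A,\qquad h=\log(K/S),\qquad B=e^{\omega\sqrt{2h}-I},
\]
so that $m=S/h$ and $\lambda=\kappa Bm/(2K)$. We let $K\to\infty$ with $\omega$ fixed, and let $r,S,A$ vary subject to
\begin{equation}\label{cond}
\frac{h}{\log\log K}\to\infty,\quad \frac m{\log K}\to\infty,\quad
\frac{\Delta}{\log K}\to\infty,\quad \Delta^2\le A\le\exp(K^{O(1)}).
\end{equation}
The first two conditions hold, for example, when $S=K^s$ with $0<s<1$. The third excludes delays of order $\log K$, which already occur with unlimited memory.

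\subsection{Review of some classical facts}

The first fact goes back to Lai \cite{lai}. If $\E_\infty T\ge A$, then for every integer $t\ge1$ there is a $\nu$ with $\Prob_\infty(T\ge\nu)>0$ and
\begin{equation}\label{window}
\Prob_\infty(T<\nu+t\mid T\ge\nu)\le 2t/A.
\end{equation}
Otherwise $\Prob_\infty(T>it)\le(1-2t/A)^i$ for all $i$, which gives $\E_\infty T\le A/2$.

Next let $W_n=\sum_{i\le n}(\omega Y_i-I)$, where the $Y_i$ are iid $N(0,1)$ under $\Prob$ and iid $N(\omega,1)$ under $\Prob'$. With $\Phi$ the standard normal distribution function, put
\begin{equation}\label{kappa}
\beta_n=\Prob(W_n>0)=\Prob'(W_n\le0)=\Phi(-\omega\sqrt n/2),\qquad
\kappa=\exp\Big(-2\sum_{n\ge1}\frac{\beta_n}n\Big).
\end{equation}
For $\omega=1$, $\kappa\approx0.28$. The ladder epoch $\tau_-=\min\{n\ge1:W_n\le0\}$ satisfies
\begin{equation}\label{ladder}
\E\tau_-=\kappa^{-1/2},\qquad \Prob'(\tau_-=\infty)=\kappa^{1/2},
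\end{equation}
see Feller \cite[XII.7]{feller}. Since $\E e^{W_n^+}=2-2\beta_n$, Spitzer's identity \cite{spitzer} gives, for $0<x<1$,
\begin{equation}\label{spitzer}
\sum_{n\ge0}x^n\,\E\max_{0\le i\le n}e^{W_i}=\exp\Big(\sum_{n\ge1}\frac{x^n}n\E e^{W_n^+}\Big)
=\frac{\exp(-2\sum_{n\ge1}x^n\beta_n/n)}{(1-x)^2}.
\end{equation}

\section{The proposed monitoring schemes}

Naming one of $m$ selected streams costs about $h$ nats, so the memory holds a list of about $m$ streams. The main scheme admits a stream to the list after one extreme observation, and keeps it while later observations support a change.

A \emph{signed stream} is a pair $j=(k,\sigma)$ with $\sigma=\pm1$, and its observations are $Y_{j,n}=\sigma X_{k,n}$. Fix $0<\delta<1/16$, put $H=\lceil5\log(K+L)\rceil$, and define the threshold $z$ by
\[
2K\Phi(-z)=(1-2\delta)\kappa^{1/2}m.
\]
Then $z=\sqrt{2h}+o(1)$. Let $\zeta_{j,n}$ be $\omega Y_{j,n}-I$ rounded down to a multiple of $1/H$. The state consists of a number $G$, initially $0$, and a list, initially empty, of at most $\lfloor(1-\delta)m\rfloor$ signed streams with scores in $[0,2H]$. An entry is \emph{active} if its score is at least $H$. At time $n$ the scheme $T_1$ does the following.
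\begin{enumerate}
\item Replace $G$ by $\big(G+\sum_{j\text{ active}}\zeta_{j,n}\big)^+$, and raise an alarm if $G\ge L$.
\item Add $\zeta_{j,n}$ to the score of each listed $j$, cap the result at $2H$, and delete $j$ if the result is not positive.
\item While there is room, admit each unlisted $j$ with $Y_{j,n}\ge z$, in index order, with score $0$.
\end{enumerate}
Thus $G$ is a CUSUM statistic for the estimate that puts $\sigma\omega$ on the active entries and $0$ elsewhere. The scheme is deterministic and does not use $r$.

When many streams are affected it can be better not to locate them. Let $p_0=2\Phi(-1)$, $a=\Phi(\omega-1)+\Phi(-\omega-1)-p_0>0$ and $\theta=4ar/K$. The scheme $T_2$ is the CUSUM with threshold $L$ whose increments are
\[
\theta\big(\#\{k:|X_{k,n}|>1\}-Kp_0\big)-K\theta^2/8,
\]
rounded down to multiples of $K^{-2}$.

\section{Asymptotic properties}

\subsection{The ARL to false alarm and the memory}

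Let $g_n$ be the increment of either CUSUM statistic. Then $\E_\infty(e^{g_n}\mid\mathcal F_{n-1})\le1$. For $T_1$ this holds because the active set is determined before time $n$; if both signs of a stream are active, together they contribute at most $-2I$. For $T_2$ it is Hoeffding's lemma. Put $R_0=0$ and $R_n=(1+R_{n-1})e^{g_n}$. Then $R_n-n$ is a supermartingale, and by induction the CUSUM statistic is at most $\log\max(1,R_n)$. So $R_T\ge A$ at the alarm. If $\E_\infty T<\infty$, optional stopping and Fatou's lemma give $\E_\infty T\ge\E_\infty R_T\ge A$.

With $m_1=\lfloor(1-\delta)m\rfloor$, the number of scored lists is at most $(2eK(2H^2+1)/m_1)^{m_1}$. By (\ref{cond}) its logarithm is $(1-\delta+o(1))S$. Each CUSUM statistic takes $K^{O(1)}=e^{o(S)}$ values. This proves the following result.

\begin{theorem}\label{arl}
Both schemes satisfy $\E_\infty T\ge A$. Under (\ref{cond}), both have memory $S$ for all large $K$.
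\end{theorem}

\subsection{Detection delay}

The first main result covers every number of affected streams.

\begin{theorem}\label{order}
Under (\ref{cond}), for any $1\le r\le K$, we have $D^*\asymp\Delta$. This order is attained by the better of $T_1$ and $T_2$.
\end{theorem}

The second gives the exact constant. Define $t_*$ by
\begin{equation}\label{tstar}
rI\int_0^{t_*}(1-e^{-\lambda s})\,ds=\log A.
\end{equation}
Then $t_*\asymp\sqrt{L/(r\lambda)}+L/r$. Moreover $t_*\sim\sqrt{2L/(rI\lambda)}$ if $\lambda L/r\to0$, and $t_*\sim L/(rI)$ if $\lambda L/r\to\infty$.

\begin{theorem}\label{sharp}
Assume (\ref{cond}) and $r=o(m)$.
\begin{enumerate}
\item[(a)] We have $\displaystyle D^*\ge\frac1{r\lambda}+\frac{\log A}{rI}-o(\Delta)$. If $r=1$ or $r\lambda\log A\to0$, then
\[
D^*\sim\frac1{r\lambda}+\frac{\log A}{rI}.
\]
\item[(b)] If $r\lambda\log A\to\infty$, then $D^*\sim t_*$.
\end{enumerate}
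The scheme $T_1$ attains both asymptotic values within a factor $1+O(\delta)+o(1)$.
\end{theorem}

The number $\lambda$ is the rate at which an affected stream is discovered. By (\ref{ladder}), an unaffected entry stays listed for about $\kappa^{-1/2}$ steps on average, so a fraction $\kappa^{1/2}m/(2K)$ of the signed streams can be admitted per step. An affected stream is about $B$ times as likely to cross the threshold, and it then stays with probability about $\kappa^{1/2}$. The product is $\lambda$. Each discovered stream supplies information $I$ per step, which leads to (\ref{tstar}).

The factor $\kappa$ is the entire cost of having to forget earlier messages.

\begin{theorem}\label{band}
Theorem \ref{sharp}(a) and (b) hold for schemes with bandwidth $S$ when $\kappa$ is replaced by $1$ in (\ref{lambda}).
\end{theorem}

Theorems \ref{order}--\ref{band} are proved in the Appendix.

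\subsection{How much memory is enough?}

A scheme that knows $\mu$ has first-order delay $(\log A)/(rI)$ when $r$ means shift by $\pm\omega$. We can say exactly when a scheme with memory $S$ matches this.

\begin{corollary}
Assume (\ref{cond}) and $r=o(m)$. Then $D^*\sim(\log A)/(rI)$ if and only if
\[
\frac{S\,e^{\omega\sqrt{2\log(K/S)}}}{\log(K/S)}\cdot\frac{\log A}{rK}\to\infty .
\]
\end{corollary}

\begin{proof}
The condition says that $\lambda L/r\to\infty$, so it is sufficient by Theorem \ref{sharp}(b). If $\lambda L/r\to0$ along a subsequence, then $D^*/(L/r)\to\infty$ along it by Theorem \ref{order}. Suppose instead that $\lambda L/r$ has a finite positive limit. Then $D^*$ exceeds $L/(rI)$ by a constant factor, by Theorem \ref{sharp}(a) if $r$ is bounded and by Theorem \ref{sharp}(b) if $r\to\infty$.
\end{proof}

The loss below this amount of memory can be large. Take $r\sim K^{0.4}$ and $\log A=K^{0.3}$, a case in which Chan \cite{chan} obtains a delay of order $\log K$. With $S=K^{0.5}$, which is far more than enough to name the affected streams, the optimal delay is $K^{0.2+o(1)}$.

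\section{Conclusions}

We have determined how the detection delay depends jointly on the number of streams, the number affected, the ARL to false alarm and the memory. When the affected streams can be listed, hard thresholding followed by tracking is asymptotically optimal among all ways of using the memory, in the regimes of Theorem \ref{sharp}.

Only the order is obtained when $r$ is not $o(m)$, or when $r\ge2$ and $r\lambda\log A\asymp1$. The results are asymptotic, and convergence may be slow because several error terms decrease only with $\log(K/S)$. Shifts $\omega\to0$ and non-normal data are not treated. The factor $B$ reflects the normal tail, so other families will have different discovery rates.

\section*{Appendix: Proofs of Theorems \ref{order}--\ref{band}}

Below, $c$ and $C$ are positive constants that do not depend on $K$, $\mu$ or the scheme. They may depend on $\omega$, $\delta$ and other fixed parameters. We pass to subsequences freely, and let $\delta\to0$ after $K\to\infty$. Note that
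\[
\lambda\asymp h^{-1}e^{-h+\omega\sqrt{2h}},\qquad K\lambda/m\to\infty,\qquad \Delta_0\le2(K+L).
\]
If $r=o(m)$, each term of $\Delta_0$ is $o(KL/r^2)$, so $\Delta=\Delta_0$ for large $K$.

\subsection*{A. Upper bounds}

For either scheme let $\bar F(t)$ be the supremum of $\Prob(T>t)$ over all initial states and all $\mu\in\Omega_r$, the change being at time $1$. The Markov property gives $\bar F(s+t)\le\bar F(s)\bar F(t)$. Hence, for every $t\ge1$,
\begin{equation}\label{submult}
\sup_{\mu\in\Omega_r}D_\mu(T)\le\sum_{s\ge0}\bar F(s)\le\frac t{1-\bar F(t)}.
\end{equation}
The increments of $T_2$ have mean at least $2a^2r^2/K-K^{-2}$ and variance at most $4a^2r^2/K$. Chebyshev's inequality and (\ref{submult}) show that its delay is $O(1+KL/r^2)$.

Now consider $T_1$ up to time $x\Delta_0$, with $x$ fixed, and let the list run on after an alarm. Put $Z_{j,n}=\sigma(X_{k,n}-\mu_k)$. Call $j=(k,\sigma)$ \emph{good} if $\sigma\mu_k\ge\omega$ and \emph{bad} if $\sigma\mu_k\le0$. Then
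\[
\zeta_{j,n}\ge\zeta^-_{j,n}:=\omega Z_{j,n}+I-1/H\ \text{ for good }j,\qquad
\zeta_{j,n}\le\zeta^+_{j,n}:=\omega Z_{j,n}-I\ \text{ for bad }j.
\]
Let $t_0=\lceil CH\rceil$ with $C$ large. With probability $1-o(1)$, the following hold up to time $x\Delta_0$.
\begin{enumerate}
\item[(E1)] For every $j$ and every time interval, $\sum\zeta^+_{j,n}<H$ and $\sum\zeta^-_{j,n}>-H$. On intervals of length $t_0$, these sums are at most $-2H$ and at least $2H$, respectively.
\item[(E2)] At each time $n$, at most $(1-3\delta/2)m$ signed streams $j$ have a time $1\le i\le n$ such that $Z_{j,i}\ge z$ and all partial sums of $\zeta^+_{j,i+1},\ldots,\zeta^+_{j,n}$ are positive.
\end{enumerate}
For (E1), use $\E e^{\zeta^+}=1$, $\E e^{-\zeta^-/2}\le1$, the maximal inequality, normal tail bounds, and a union bound over $O((K+L)^2)$ starting points. In (E2), the count for each sign is binomial with mean at most $K\Phi(-z)\E\tau_-=(1-2\delta)m/2$. Chernoff's bound suffices because $m/\log K\to\infty$.

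On these events, the bad entries present initially are deleted by time $t_0$. From then on no bad entry is active, and there are at most $(1-3\delta/2)m$ bad entries. Say that $j$ \emph{survives from $i$} if all partial sums of $\zeta^-_{j,i+1},\zeta^-_{j,i+2},\ldots$ are positive. By (\ref{ladder}) and monotone convergence, this has probability $\gamma\to\kappa^{1/2}$. By (E1), a good $j$ that is listed at time $i$ and survives from $i$ stays listed, and is active from time $i+t_0$ on.

Fix $r$ good signed streams. For each one, wait after time $t_0$ until $\omega+Z_{j,i}\ge z$, and then follow the partial sums of $\zeta^-$. If they become nonpositive, start waiting again. The total waiting time $\Gamma_j$ before the first surviving attempt is geometric with parameter
\[
\lambda'=\Phi(\omega-z)\gamma\sim(1-2\delta)\lambda,
\]
and the $\Gamma_j$ are independent. The number of failed attempts and their lengths have exponential tails. So, with probability $1-o(1)$, failed attempts take $O(\log K)$ steps for every $j$.

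A surviving attempt yields a listed entry unless the list is full. At the first time after $t_0$ at which it is full, it contains at least $\delta m/2-1$ good entries. This is a stopping time, so these entries survive independently with probability $\gamma$, and at least $cm$ of them do so with probability $1-o(1)$. Put $V_n=\#\{j:\Gamma_j\le n\}$. In either case there is a $t_1=O(\log K)$ such that at least $\min(V_n,cm)$ entries contribute to $G$ at time $n+t_1$.

The variables $\zeta^-_{j,n}$ of the contributing good entries are selected before they are observed. In order of use they therefore form an iid sequence with mean $I-o(1)$. By the strong law, with probability $1-o(1)$ all its partial sums of length at least $(1+\delta)L/I$ exceed $L$. Thus, uniformly for $t\le x\Delta_0$,
\begin{equation}\label{tail}
\bar F(t)\le\Prob\Big\{\sum_{n=1}^{t-t_1}\min(V_n,cm)<(1+\delta)L/I\Big\}+o(1).
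\end{equation}

\emph{Theorem \ref{order}.} The binomial variable $V_n$ has mean at least $\frac12\min(r,r\lambda'n)$, and its variance is at most $(\E V_n)^2/(r\lambda'n)$. For $n=\lceil C\Delta_0\rceil$ with $C$ large, it follows that $n\min(V_n,cm)\ge2L/I$ with probability at least $3/4$. Hence $\bar F(2n+t_1)\le1/2$, and the delay is $O(\Delta_0)$.

\emph{Theorem \ref{sharp}(a).} By (\ref{tail}), $\bar F(t)\le\Prob\{\min_j\Gamma_j>t-t_1-(1+\delta)L/I\}+o(1)$. Sum this over $t\le x\Delta_0$, bound the remaining terms by submultiplicativity, and let $x\to\infty$. The delay is at most $1/(r\lambda')+(1+\delta)L/I+o(\Delta)$. This is the required bound if $r=1$ or $r\lambda L\to0$.

\emph{Theorem \ref{sharp}(b).} Here $V_n\le r\le cm$. Take $t-t_1=\lceil(1+8\delta)t_*\rceil$. Since $\lambda'\ge(1-4\delta)\lambda$ and the integral in (\ref{tstar}) is convex in its upper limit, the sum in (\ref{tail}) has mean at least
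\[
(1-4\delta)(1+8\delta)L/I\ge(1+2\delta)L/I.
\]
Its variance is at most $t$ times its mean, and also at most $r/\lambda'^2$. If $\lambda t_*=O(1)$, then $t/L\asymp(r\lambda L)^{-1/2}\to0$. If $\lambda t_*\to\infty$, then $r/\lambda'^2=o(L^2)$. So $\bar F(t)\to0$, and (\ref{submult}) applies.

\emph{Theorem \ref{band}.} Modify $T_1$ as follows. Define $z$ by $2K\Phi(-z)=(1-2\delta)m$, and admit at most $(1-\delta)m$ entries per step. Give them a fixed integer score $a_0$ with $\Prob'(a_0+W_n>0\text{ for all }n)>1-\delta$. Let the capacity be $C_0m$, with $C_0$ large. The message consists of the new names, the updated scores and $G$. It takes
\[
(1-\delta+o(1))S+O(m\log H)+O(\log K)\le S
\]
nats, and the ARL bound is unchanged. In (E1), require $\sum\zeta^+_{j,n}<H-a_0$. In place of (E2), the same Chernoff bound shows that at most $(1-3\delta/2)m$ bad streams cross $z$ in any step, and that at most $(C_0-1)m$ are listed after time $t_0$. So a good stream is refused only when at least $\delta m/2-1$ good entries are listed. The argument above applies with $\lambda'\ge(1-4\delta)Bm/(2K)$.

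\subsection*{B. The effect of one affected stream}

Take any scheme with $\E_\infty T\ge A$. Given a horizon $t$, choose $\nu$ as in (\ref{window}), condition on $T\ge\nu$, and relabel time $\nu$ as time $1$. The initial state $M_0$ (for bandwidth schemes, the earlier messages) is independent of the later data. Write $\Prob_\mu$ for the resulting law when the data have mean $\mu$. Then
\begin{equation}\label{reduce}
\Prob_0(T\le t)\le2t/A,\qquad D_\mu(T)\ge\E_\mu T.
\end{equation}
For $j=(k,\sigma)$, let $\mu+j$ denote $\mu$ with $\sigma\omega$ added to coordinate $k$. A bar, or $\ave$, denotes the average over the $2K$ signed streams. We write $\KL$ for Kullback--Leibler divergence and $\MI$ for mutual information, and put $\varphi(x)=\min(x^2,|x|)$.

The first lemma bounds what can be gained per unit of time for which a candidate is stored.

\begin{lemma}\label{stop}
Let $(\mathcal G_i)_{i\ge0}$ be a filtration such that $Y_i\sim N(0,1)$ is $\mathcal G_i$-measurable and independent of $\mathcal G_{i-1}$. Let $\cA_0\supset\cdots\supset\cA_n$ with $\cA_i\in\mathcal G_i$, and put $\epsilon_n=2\sum_{i>n}\beta_i$. Then
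\[
\E[e^{W_n};\cA_n]\le\kappa\sum_{i=0}^n\Prob(\cA_i)+\epsilon_n\Prob(\cA_0).
\]
\end{lemma}

\begin{proof}
By conditioning, assume that $\Prob(\cA_0)=1$. For $i>n$ put $\cA_i=\cA_{i-1}\cap\{W_i>0\}$, and let $\tau$ be the first $i$ at which $\cA_i$ fails. The numbers $a_i=\E[e^{W_i};\tau>i]$ decrease to a limit $a_\infty\ge a_n-\epsilon_n/2$. Also $\E\tau\le\sum_{i\le n}\Prob(\cA_i)+\epsilon_n/2$. It thus suffices to prove $a_\infty\le\kappa\E\tau$.

Concatenate independent copies of $(Y_1,\ldots,Y_\tau)$. The result is an iid $N(0,1)$ sequence. Let $b_l$ be the probability of a renewal at time $l\ge0$. Decomposing according to the last renewal up to time $i$ gives
\[
\sum_{l\le i}b_la_{i-l}\le\E\max_{l\le i}e^{W_i-W_l}=\E\max_{l\le i}e^{W_l}.
\]
The generating function of the left side is at least
\[
\frac{a_\infty}{(1-x)(1-\E x^\tau)}\ge\frac{a_\infty}{(1-x)^2\,\E\tau}.
\]
Compare with (\ref{spitzer}) and let $x\uparrow1$.
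\end{proof}

The next lemma is the core of the converse. It extracts a list of about $m$ extreme observations from an arbitrary state, and shows that everything else in the state is negligible. For bandwidth schemes, here and in Part C, take $w=1$ and $\kappa=1$.

\begin{lemma}\label{block}
For every $\delta>0$ there is a fixed integer $w$ with the following property. Start any scheme from a fixed state and let $v_j=\Prob_{0+j}(M_w)/\Prob_0(M_w)$. Then $v_j=1+d_j+c_j$, where $d_j$ and $c_j\ge0$ are functions of $M_w$ and, uniformly over schemes and states,
\[
\ave\E_0\varphi(d_j)=o(\lambda),\quad \E_0\bar c\le(1+\delta)w\lambda,\quad
\E_0\bar c^{\,2}=O(\lambda^2),\quad \E_0(\bar v-1)^2=O(1/K).
\]
\end{lemma}

\begin{proof}
Write $\E=\E_0$ and $\ell(y)=e^{\omega y-I}$. Then $v_j=\E[\prod_{i\le w}\ell(Y_{j,i})\mid M_w]$. The last claim follows from Jensen's inequality and independence across streams.

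Call a family $(f_j)$ \emph{negligible} if $\ave\E\varphi(f_j)=o(\lambda)$. It suffices that $\ave\E|f_j|$ or $\ave\E f_j^2$ be $o(\lambda)$. Finite sums of negligible families are negligible, since $\varphi(x+y)\le4\varphi(x)+4\varphi(y)$.

For memory schemes choose $w$ with $\sum_{n<w}\epsilon_n\le\delta\kappa w/3$. Choose $0<\eta<1/8$ with $e^{\omega\eta}/(1-7\eta)\le1+\delta/3$, and put
\[
z_-=\sqrt{2(1-\eta)h},\qquad z_+=\sqrt{2h}+\eta,\qquad \alpha=\Phi(\omega-z_-)=e^{-(1-\eta)h+o(h)}.
\]
Thus $\alpha\ge e^{-h}$ for large $K$, and $\alpha^2=o(\lambda)$.

\emph{Step 1: observations below $z_-$.} Let $\tilde\ell(y)=\ell(y)1\{y<z_-\}+\alpha$. Under $N(0,1)$ it has mean one and bounded variance, and $\alpha\le\tilde\ell\le b:=2e^{\omega z_-}$. For a law $\rho$ on $\mathbb R$ put $x=\int\tilde\ell\,d\rho$. The variational formula for $\KL$ gives
\[
\theta(x-1)\le\KL(\rho\|N(0,1))+C\theta^2\qquad(|\theta|\le1/b).
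\]
Optimizing over $\theta$ yields $\varphi(x-1)\le Cb\,\KL(\rho\|N(0,1))$. The function $\psi(x)=x-1-\log x$ is at least $c\varphi(x-1)$ for all $x>0$, and at most $Ch\varphi(x-1)$ for $x\ge e^{-h}$.

Let $\tilde\Prob_j$ have density $\prod_i\tilde\ell(Y_{j,i})$ relative to $\Prob_0$. For the laws of $(M_1,\ldots,M_w)$, the chain rule and these inequalities give
\[
\KL(\Prob_0\|\tilde\Prob_j)=\sum_{i\le w}\E\psi\big(\E[\tilde\ell(Y_{j,i})\mid M_{\le i}]\big)
\le Chb\sum_{i\le w}\MI(X_{k,i};M_i\mid M_{<i}).
\]
By independence across streams, $\sum_k\MI(X_{k,i};M_i\mid M_{<i})\le S$. Therefore
\begin{equation}\label{bulk}
\ave\KL(\Prob_0\|\tilde\Prob_j)\le Che^{\omega z_--h}=o(\lambda).
\end{equation}
By data processing, $\E[\prod_i\tilde\ell(Y_{j,i})\mid M_w]-1$ is negligible.

\emph{Step 2: isolating one extreme observation.} Put $\Lambda_{j,i}=\prod_{l=i+1}^w\ell(Y_{j,l})$. Telescoping gives
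\[
\prod_i\ell(Y_{j,i})-\prod_i\tilde\ell(Y_{j,i})
=\sum_i\Big(\prod_{l<i}\tilde\ell(Y_{j,l})\Big)\big(\ell(Y_{j,i})1\{Y_{j,i}\ge z_-\}-\alpha\big)\Lambda_{j,i}.
\]
The data before time $i$ affect $M_w$ only through $M_{<i}$. So replacing the product over $l<i$ by $1$ changes the conditional expectation of the $i$th term, given $M_w$, by at most
\[
2\alpha\,\E\Big|\E\Big[\prod_{l<i}\tilde\ell(Y_{j,l})\Bigm| M_{<i}\Big]-1\Big|
\]
in $L^1$. By (\ref{bulk}) and Pinsker's inequality, the average of this bound is $o(\alpha\sqrt\lambda)=o(\lambda)$. The term $\alpha\Lambda_{j,i}$ has second moment $O(\alpha^2)$. The part with $Y_{j,i}>z_+$ has mean $\Phi(\omega-z_+)\le e^{-h+(\omega-\eta)\sqrt{2h}}=o(\lambda)$. Hence, up to a negligible family, $v_j-1$ equals
\begin{equation}\label{outl}
\sum_{i\le w}\E[\ell(Y_{j,i})\Lambda_{j,i}1_{O_{j,i}}\mid M_w],\qquad O_{j,i}=\{z_-\le Y_{j,i}\le z_+\}.
\end{equation}
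On $O_{j,i}$ we have $\ell(Y_{j,i})\le Be^{\omega\eta}=e^{o(h)}$. Also $\Prob_0(O_{j,i})\le q:=e^{-(1-\eta)h}$.

\emph{Step 3: the list of a state.} For $i\le s\le w$ let $\rho^s_{j,i}=\Prob_0(O_{j,i}\mid M_s)$. Let $\mathcal L_s$ consist of the $n_0=\lceil Se^{5\eta h}\rceil$ pairs $(j,i)$, $i\le s$, with the largest $\rho^s_{j,i}$, ties being broken by index. It is a function of $M_s$. The total number of events $O_{j,i}$ that occur has second moment $O((Kq)^2)$, and $Kq=Se^{\eta h}$. Thus
\begin{equation}\label{unlisted}
\E\sum_{(j,i)\notin\mathcal L_s}(\rho^s_{j,i})^2\le\frac1{n_0}\E\Big(\sum_{j,i}\rho^s_{j,i}\Big)^2\le CSe^{-3\eta h}.
\end{equation}
Let $N_s$ count the pairs in $\mathcal L_s$ for which $O_{j,i}$ occurs, and put $\theta=(1-7\eta)h$. For a fixed list, the exponential moment of this count at $\theta$ is at most $\exp(n_0qe^\theta)\le\exp(2Se^{-\eta h})$. Here we use that the events are independent, except that the two signs of one observation exclude each other. There are at most $e^S$ possible lists, so $\E e^{\theta N_s}\le e^{(1+o(1))S}$. Consequently
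\begin{equation}\label{count}
\E N_s\le\frac{(1+o(1))m}{1-7\eta},\qquad \E N_s^2=O(m^2).
\end{equation}

\emph{Step 4: a pair that leaves the list is lost.} The part of (\ref{outl}) with $\Lambda_{j,i}>e^{\eta h/2}$ has mean at most $e^{-ch^2}$. In the remaining part of the $i$th term, the contribution of the event $(j,i)\notin\mathcal L_s$ is at most
\[
e^{\eta h}\,\Prob_0(O_{j,i},\,(j,i)\notin\mathcal L_s\mid M_w)
=e^{\eta h}\,\E[\rho^s_{j,i}1\{(j,i)\notin\mathcal L_s\}\mid M_w].
\]
The equality holds because $M_w$ and $O_{j,i}$ are independent given $M_s$. For $w>1$, this is where the memory constraint is needed. By (\ref{unlisted}), the average second moment of the right side is $O(e^{-h-\eta h})=o(\lambda)$. So $v_j-1-c_j$ is negligible, where
\[
c_j=\sum_{i\le w}\E[\ell(Y_{j,i})\Lambda_{j,i}1_{\cA_{j,i,w}}\mid M_w],\qquad
\cA_{j,i,s}=O_{j,i}\cap\{(j,i)\in\mathcal L_i\cap\cdots\cap\mathcal L_s\}.
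\]

\emph{Step 5: the pairs that stay.} We have $\sum_j\sum_{i\le s}1_{\cA_{j,i,s}}\le N_s$. Lemma \ref{stop}, applied to $\cA_{j,i,i}\supset\cdots\supset\cA_{j,i,w}$, gives
\[
\sum_j\E c_j\le Be^{\omega\eta}\Big(\kappa\sum_{s\le w}\E N_s+\sum_{i\le w}\epsilon_{w-i}\E N_i\Big).
\]
For bandwidth schemes, $\sum_j\E c_j\le Be^{\omega\eta}\E N_1$ directly. In both cases (\ref{count}) gives the bound on $\E\bar c$. Finally, $\Lambda_{j,i}$ has bounded second moment and is independent of everything up to time $i$. Conditioning on that time and using Minkowski's inequality gives $\|\sum_j\Lambda_{j,i}1_{\cA_{j,i,i}}\|_2\le C\|N_i\|_2$. Hence $\|\bar c\|_2=O(Bm/K)=O(\lambda)$.
\end{proof}

Let $\Pi_n=(M_0,M_w,M_{2w},\ldots,M_{nw})$ and $x_n=(1+\delta)\lambda wn$.

\begin{lemma}\label{add}
For $\mu\in\mathbb R^K$ let $u_j=\Prob_{\mu+j}(\Pi_n)/\Prob_\mu(\Pi_n)$. The following hold uniformly over schemes and $\mu$.
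\begin{enumerate}
\item[(i)] $\ave\E_\mu(\sqrt{u_j}-1)^2\le C\lambda n$ for all $n$.
\item[(ii)] If $t\to\infty$ and $K\lambda^2t\to\infty$, then $\E_\mu\big(e^{-x_n}-\ave\min(u_j,2)\big)^+=o(\lambda t)$, uniformly in $n\le t$.
\end{enumerate}
If $\mu$ has $O(m)$ nonzero coordinates, both statements remain true for averages over $J(\mu)=\{(k,\sigma):\mu_k=0\}$.
\end{lemma}

\begin{proof}
A scheme can add $\mu$ to its input, so we may take $\mu=0$. Apply Lemma \ref{block} in block $b$, conditionally on $\Pi_{b-1}$. Then $u_j=\prod_{b\le n}v_{j,b}$ with $v_{j,b}=1+d_{j,b}+c_{j,b}$. Put
\[
\Sigma_j=\sum_b\varphi(d_{j,b}),\qquad d'_{j,b}=d_{j,b}1\{|d_{j,b}|\le\tfrac12\},\qquad
y_j=\min\Big\{\sum_b(d'_{j,b}-d'^{\,2}_{j,b}),\ \log2\Big\}.
\]
We have $\ave\E\Sigma_j=o(\lambda n)$. Also $1+d\ge e^{d-d^2}$ for $|d|\le1/2$, while $\varphi(d)\ge1/4$ otherwise. Hence
\begin{equation}\label{uy}
\min(u_j,2)\ge e^{y_j}-8\Sigma_j,\qquad \sqrt{u_j}\ge1+y_j/2-8\Sigma_j.
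\end{equation}
The conditional mean of $d_{j,b}$ is nonpositive, and $|d-d'|\le2\varphi(d)$. So $\sum_bd'_{j,b}$ is at most a martingale with second moment at most $\E\Sigma_j$, plus a nonnegative variable with mean at most $2\E\Sigma_j$. Since $(x-\log2)^+\le x^2$, we get $\E(\sum_bd'_{j,b}-\log2)^+\le3\E\Sigma_j$. It follows that $y_j\ge\sum_bd_{j,b}-e_j$, where $e_j\ge0$ and $\E e_j\le6\E\Sigma_j$. Averaging,
\[
\bar y\ge\sum_b(\bar v_b-1)-\sum_b\bar c_b-\bar e.
\]
Thus $\E\bar y\ge-C\lambda n$. With (\ref{uy}) and $\E(\sqrt{u_j}-1)^2=2-2\E\sqrt{u_j}$, this proves (i).

The first sum is a martingale with $L^2$ norm $O(\sqrt{t/K})=o(\lambda t)$. The second is at most $x_n$ plus a martingale with $L^2$ norm $O(\lambda\sqrt t)=o(\lambda t)$. Hence $\E(\bar y+x_n)^-=o(\lambda t)$. Now (ii) follows from (\ref{uy}) and $\ave e^{y_j}\ge e^{\bar y}\ge e^{-x_n}-(\bar y+x_n)^-$. The last assertion holds because $J(\mu)$ omits a fraction $O(m/K)=o(\lambda)$ of the signed streams.
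\end{proof}

\subsection*{C. Lower bounds in Theorems \ref{sharp} and \ref{band}}

Let $\Q_i$ be the average of $\Prob_\mu$ over all $\mu\in\{0,\pm\omega\}^K$ with exactly $i$ nonzero coordinates.

\emph{Part (a).} Put $L'=\log(A/\Delta)$, so that $L'\to\infty$ and $L-L'=o(\Delta)$. Let $t'=\lfloor(1-\delta)L'/(rI)\rfloor$, fix $x>0$, and use (\ref{reduce}) with $t=\lceil x/(r\lambda)\rceil+t'=O(\Delta)$. For $nw\le x/(r\lambda)$ define
\[
\cA_n=\big\{\Prob_0(T\le nw+t'\mid\Pi_n)\le e^{-(1-\delta/4)L'}\big\}.
\]
Markov's inequality gives $\Prob_0(\cA_n)\to1$. For each $\mu$ in the support of $\Q_r$, the log-likelihood ratio of the next $t'$ observations is normal under $\Prob_\mu$, with mean at most $(1-\delta)L'$ and variance at most $2L'$. It is below $(1-\delta/2)L'$ with probability $1-o(1)$. A change of measure therefore gives $\Prob_\mu(T\le nw+t'\mid\Pi_n)=o(1)$ uniformly on $\cA_n$.

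If $1/(r\lambda)$ is bounded, the case $n=0$ proves the claim. If it tends to infinity, Lemma \ref{add}(ii) applies with horizon $x/(r\lambda)$, because $K\lambda/r\to\infty$. It gives
\[
\Q_{i+1}(\cA_n)\ge e^{-x_n}\Q_i(\cA_n)-o(1/r)\qquad(0\le i<r).
\]
Iterating, $\Q_r(T>nw+t')\ge e^{-rx_n}-o(1)$. Summation over $n$ shows that
\[
\E_{\Q_r}T\ge t'+\frac{1-e^{-x}}{(1+\delta)r\lambda}-o(\Delta).
\]
Let $x\to\infty$ and $\delta\to0$.

\medskip
\emph{Part (b).} Here $t_*\asymp\Delta$. If $\lambda t_*\to\infty$, then $t_*\sim L/(rI)$ and part (a) suffices. So assume $\lambda t_*=O(1)$ and put $N=r\lambda t_*$. Then
\begin{equation}\label{scales}
L\asymp Nt_*,\qquad N\asymp\sqrt{r\lambda L}\to\infty,\qquad r^2/K=o(N),\qquad N\log K=o(L).
\end{equation}
Let $t=nw$ be the largest multiple of $w$ not exceeding $(1-3\delta)t_*$, and use (\ref{reduce}). Put $r'=\lfloor(1+\delta)r\rfloor$ and $d=r'-r+1\ge\delta r$. Let $\Q=d^{-1}\sum_{i=r}^{r'}\Q_i$, regarded as a joint law of $\mu$ and the data, and let $\pi$ be its prior on $\mu$. Define
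\[
\xi_b=\log\frac{\Q(M_{bw}\mid\Pi_{b-1})}{\Prob_0(M_{bw}\mid\Pi_{b-1})},\qquad
\mathcal I_b=\E_\Q[\xi_b\mid\Pi_{b-1}].
\]
We show that $\sum_{b\le n}\xi_b\le(1-\delta/2)L$ with $\Q$-probability tending to one.

\emph{Step 1: the conditional means.} Let $X^k$ denote the $w$ observations of stream $k$ in block $b+1$, and let $\mu_{-k}$ denote the coordinates of $\mu$ other than $k$. Apply data processing, then the chain rule over $k$, and then convexity to condition on $\mu_{-k}$. Given $\Pi_b$ and $\mu_{-k}$, the variable $X^k$ is independent of the other streams in the block. Thus, for any prior,
\begin{equation}\label{chain}
\mathcal I_{b+1}\le\sum_k\E_\Q\big[\KL(\Q_{X^k\mid\Pi_b,\mu_{-k}}\,\|\,N(0,1)^{\otimes w})\bigm|\Pi_b\big].
\end{equation}

For $j=(k,\sigma)$ let $q_j=\Q(\mu_k=\sigma\omega\mid\Pi_b,\mu_{-k})$. Let $\mu^0$ be $\mu$ with coordinate $k$ set to zero, let $i$ be its number of nonzero coordinates, and let $u_j=\Prob_{\mu^0+j}(\Pi_b)/\Prob_{\mu^0}(\Pi_b)$. If $r\le i<r'$, the posterior odds of $\mu^0+j$ against $\mu^0$ are $o_iu_j$, where
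\[
o_i=\frac{\pi(\mu^0+j)}{\pi(\mu^0)}=\frac{i+1}{|J(\mu^0)|}=O(r/K).
\]
Put $q'_j=q_j\min(1,2/u_j)$ in this case, and $q'_j=0$ otherwise. The conditional law of $X^k$ is a mixture of three normal laws. Remove weight $q_j-q'_j$ from each of the two shifted components. In the normalized remainder, if there is one, each shifted component has weight at most $2o_i$. Its divergence is $O(r^2/K^2)$ by the inequality $\KL\le\chi^2$. Convexity now gives
\[
\mathcal I_{b+1}\le wI\,V_b+Cr^2/K,\qquad V_b=\E_\Q\Big[\sum_j(q_j-q'_j)\Bigm|\Pi_b\Big].
\]
For any event $\cA$ determined by $\Pi_b$, we have $\E_\Q[1_\cA\sum_jq_j]=d^{-1}\sum_{i=r}^{r'}i\,\Q_i(\cA)$. A change of measure from $\mu^0+j$ to $\mu^0$, followed by Lemma \ref{add}(ii), gives
\begin{align*}
\E_\Q\Big[1_\cA\sum_jq'_j\Big]
&=\frac1d\sum_{i=r}^{r'-1}(i+1)\,\E_{\Q_i}\Big[1_\cA\ave_{j\in J(\mu)}\min(u_j,2)\Big]\\
&\ge\frac{e^{-x_b}}d\sum_{i=r}^{r'-1}i\,\Q_i(\cA)-o(N).
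\end{align*}
Subtracting, $\E_\Q[1_\cA V_b]\le r'(1-e^{-x_b})\Q(\cA)+r'/d+o(N)$, and $r'/d=O(1)$. Since $\cA$ is arbitrary, $\E_\Q(V_b-r'(1-e^{-x_b}))^+=o(N)$. Moreover,
\[
r'I\int_0^t(1-e^{-(1+\delta)\lambda s})\,ds\le(1+\delta)^2(1-3\delta)L\le(1-\delta)L.
\]
Summing over $b$ and using (\ref{scales}), we obtain
\begin{equation}\label{comp}
\E_\Q\Big(\sum_{b\le n}\mathcal I_b-(1-\delta)L\Big)^+=o(L).
\end{equation}

\emph{Step 2: the information about $\mu$.} Under $\Q_i$, list the affected signed streams in random order as $j_1,\ldots,j_i$, and let $\mu^0$ be the vector formed by the first $i-1$. The entropy of the list is at most $i\log(2K)$. By exchangeability, its entropy given $\Pi_n$ is at least $i$ times the entropy of $j_i$ given $(\Pi_n,j_{<i})$. Hence, under $\Q_i$,
\[
\MI(\mu;\Pi_n)\le i\,\MI(j_i;\Pi_n\mid j_{<i})+Cr^2/K.
\]
Let $f(x)=x\log x-x+1$, and note that $f(x)\le C(\log K)(\sqrt x-1)^2$ on $[0,2K]$. With averages over $J(\mu^0)$, the information for a fixed value of $j_{<i}$ is
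\[
\E_{\mu^0}[\bar u\ave f(u_j/\bar u)]\le C\log K\,\ave\E_{\mu^0}(\sqrt{u_j}-\sqrt{\bar u})^2\le C\lambda t\log K.
\]
The last step uses Lemma \ref{add}(i) and the convexity of $(\sqrt x-1)^2$. Adding $\log d$ for the choice of $i$, we get $\MI(\mu;\Pi_n)=O(N\log K)$ under $\Q$.

\emph{Step 3: no block contributes much.} Choose $y$ with $N\log K=o(y)$ and $y=o(L)$. Put $\iota_b=\log(\Prob_\mu(\Pi_b)/\Q(\Pi_b))$. Under $\Q$ this is a submartingale for the filtration generated by $(\mu,\Pi_b)$, and $\E_\Q\iota_n^+\le\MI(\mu;\Pi_n)+1$. Doob's inequality gives $\Q(\max_b\iota_b>y)\to0$.

Where $\iota_{b-1}\le y$, the posterior probability of $\mu$ is at most $e^y\pi(\mu)$. Let $\mu,\mu'$ be independent draws from $\pi$. Under $\Prob_0$, the $\pi$-mixture likelihood ratio of one block of data has second moment $\E e^{w\langle\mu,\mu'\rangle}\le e^{Cr^2/K}$. Here we use that hypergeometric exponential moments are at most the binomial ones \cite[Theorem 4]{hoeffding}. Also $\Prob_0(\xi_b>4y\mid\Pi_{b-1})\le e^{-4y}$. The Cauchy--Schwarz inequality therefore gives
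\[
\Q(\iota_{b-1}\le y,\ \xi_b>4y)\le e^{-y+Cr^2/K}.
\]
As $n=O(1/\lambda)=O(K)$, it follows that $\Q(\max_b\xi_b>4y)\to0$.

\emph{Step 4: conclusion.} The variable $\xi_b1\{\xi_b\le4y\}$ has conditional mean at most $\mathcal I_b$. Its conditional second moment is at most $Cy\mathcal I_b$, because $x\log^2x\le Cyf(x)$ for $x\le e^{4y}$. By (\ref{comp}), the martingale part of the sum of these variables has variance $O(yL)=o(L^2)$. Together with (\ref{comp}) and Step 3, this proves the claim about $\sum_b\xi_b$. Since $t=o(L)$, a change of measure gives
\[
\Q(T\le t)\le o(1)+e^{(1-\delta/2)L}\cdot2t/A\to0.
\]
The prior is supported on $\Omega_r$, so $D^*\ge(1-3\delta-o(1))t_*$. \qed

\subsection*{D. Lower bound in Theorem \ref{order}}

Take $t=\lfloor\varepsilon\Delta\rfloor$ for a small fixed $\varepsilon$; the constants $C$ below do not depend on it. By (\ref{cond}) and (\ref{reduce}), $\Prob_0(T\le t)\le e^{-L/2}$. For a prior $\pi$ with joint law $\Q$, let $\mathcal K_n$ be the divergence of the law of $M_n$ under $\Q$ from its law under $\Prob_0$. Data processing gives
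\begin{equation}\label{fano}
\Q(T\le t)\le2(\mathcal K_t+\log2)/L.
\end{equation}
It suffices to find $\pi$ with $\pi(\Omega_r)\ge1/2$ and $\Q(T\le t)\le1/4$. The latter holds if $\mathcal K_t\le C\varepsilon L$.

If $r>K/8$, take a single vector with $r$ coordinates equal to $\omega$ and the rest zero. Then $\mathcal K_t\le rIt\le8I\varepsilon L$. Otherwise put $p=2r/K\le1/4$, and let the $\mu_k$ be independent, equal to $\pm\omega$ with probability $p/2$ each and to $0$ otherwise. The number of affected streams has median $2r$, so $\pi(\Omega_r)\ge1/2$. We always have $tr^2/K\le\varepsilon L$, and one of the following three cases holds.

\emph{Case 1: $\Delta\le3L/\min(r,m)$.} Convexity gives $\mathcal K_t\le2rIt$. Next put $q_k=\Q(\mu_k\ne0\mid M_{n-1},\mu_1,\ldots,\mu_{k-1})$. Since $M_n$ depends on the past only through $M_{n-1}$, the argument for (\ref{chain}) and $\KL\le\chi^2$ give
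\[
\mathcal K_n-\mathcal K_{n-1}\le C\sum_k\E_\Q q_k^2.
\]
The binary divergences satisfy $\sum_k\E_\Q\mathrm{kl}(q_k,p)\le\MI(\mu;M_{n-1})\le S$. Also $\mathrm{kl}(q,p)\ge(q-p)^2\log((1-p)/p)$ for $q\ge p$ \cite[Theorem 1]{hoeffding}. Hence
\[
\mathcal K_n-\mathcal K_{n-1}\le C\Big(\frac{r^2}K+\frac S{\log(K/r)}\Big)\le C\Big(\frac{r^2}K+m\Big),
\]
because either $S\le r^2/K$ or $\log(K/r)\ge h/2$. Together the two bounds give $\mathcal K_t\le C\varepsilon L$.

\emph{Case 2: $\Delta\le3\sqrt{L/(r\lambda)}$.} Regard the scheme as a bandwidth scheme, so that $w=1$; this changes $\lambda$ by a constant factor only. Use the notation $q_j,\mu^0,u_j$ of Step 1 in Part C. For every $k$ the law of $\mu^0$ is at most $2\pi$. Lemma \ref{add}(i) therefore gives, at each time $n\le t$,
\begin{equation}\label{hell}
p\sum_j\E_\pi\E_{\mu^0}(\sqrt{u_j}-1)^2\le Cr\lambda t.
\end{equation}
Since $q_j\le\min(1,pu_j)$,
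\[
\E_\Q q_j^2=\tfrac p2\,\E_\pi\E_{\mu^0}[u_jq_j]\le p^2+Cp\,\E_\pi\E_{\mu^0}(\sqrt{u_j}-1)^2.
\]
By (\ref{chain}) and $\KL\le\chi^2$, we get $\mathcal K_t\le Ct(r^2/K+r\lambda t)\le C\varepsilon L$.

\emph{Case 3: $\Delta\le3/(r\lambda)$ and Case 2 fails.} Then $r^2\le K$, since otherwise $\Delta\le L$ and $\Delta^2\le3L/(r\lambda)$. The Efron--Stein inequality \cite[Theorem 3.1]{blm} bounds the variance of a function of $\mu$ by the sum, over $k$, of its mean squared change when $\mu_k$ is set to zero. Apply it to $\sqrt{\Prob_\mu(\Pi_t)}$, sum over the values of $\Pi_t$, and use (\ref{hell}). For independent $\mu,\mu'$, the mean squared Hellinger distance between the two laws of $\Pi_t$ is at most $C\varepsilon$. Hence $\E_\pi\|\Prob_\mu-\Q\|_{TV}\le C\sqrt\varepsilon$ for the laws of $\Pi_t$.

Define $\iota_n$ as in Part C and let $\mathcal B=\{\max_{n\le t}\iota_n>\log2\}$. For fixed $\mu$, this set of paths has $\Prob_\mu$-probability at least twice its $\Q$-probability, and thus at most $2\|\Prob_\mu-\Q\|_{TV}$. So $\Q(\mathcal B)\le C\sqrt\varepsilon$. Put
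\[
\Lambda_n=\frac{\Q(\Pi_n)}{\Prob_0(\Pi_n)},\qquad
g_n(\mu)=\pi(\mu)\frac{\Prob_\mu(\Pi_n)}{\Prob_0(\Pi_n)}1\Big\{\max_{i\le n}\iota_i\le\log2\Big\},\qquad
Z_n=\sum_\mu g_n(\mu).
\]
Then $Z_n/\Lambda_n\ge1-\Q(\mathcal B\mid\Pi_n)$. By Doob's inequality, the event $\cA=\{Z_n\ge\Lambda_n/2\text{ for all }n\le t\}$ has $\Q$-probability at least $1-C\sqrt\varepsilon$. When $Z_n\ge\Lambda_n/2$ we have $g_n\le4Z_n\pi$, and so
\[
\E_0[Z_{n+1}^2\mid\Pi_n]\le\sum_{\mu,\mu'}g_n(\mu)g_n(\mu')e^{\langle\mu,\mu'\rangle}
\le Z_n^2\big(1+16\,\E(e^{\langle\mu,\mu'\rangle}-1)^+\big).
\]
The last expectation is at most $(1+p^2(e^{\omega^2}-1))^K-1\le Cr^2/K$. Thus $\E_0[Z_t^2;\cA]\le e^{C\varepsilon L}$, and
\[
\Q(T\le t)\le C\sqrt\varepsilon+2\E_0[Z_t;\cA,T\le t]\le C\sqrt\varepsilon+2e^{C\varepsilon L-L/4}.
\]
This is below $1/4$ for small $\varepsilon$ and large $K$, which completes the proof. \qed

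\end{document}
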